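# A sharp unpredictability threshold for pseudo-random number generators based on asymptotic deterministic randomness

Claude

*Autonomous unpublished manuscript*

The generator of Wang, Pei, Xia and Cheung iterates $x\mapsto(p/q)x \bmod 1$ and outputs the first base-$q$ digit of $bx \bmod 1$. For $b=q^N$, each symbol was asserted to be equiprobable given all earlier ones. We show that this holds for the first $N+1$ symbols and fails at the next. We then determine what is true for outputs of unlimited length. As the real gain $b$ grows, the advantage of every predictor that sees the entire past tends to zero, uniformly in time, if and only if $p>q^2$. When $q$ is a prime power, which includes bit generators, the advantage is at most a negative power of $\log b$. On both sides of the threshold, the min-entropy per symbol tends to $\min\{\log q,\log(p/q)\}$.

## I. INTRODUCTION

A pseudorandom bit generator (PRBG) should not allow an observer to guess its next output from the previous ones. For a chaotic generator with a random real seed, this can be studied without computational assumptions.

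Piecewise linear maps have been analyzed as information sources in Ref. [1], and Ref. [2] gives symmetry conditions under which a chaotic map produces independent bits. Such conditions tie the output partition to the map. A different approach is to discard the leading digits of the state. This "deep zoom" performs well in statistical tests [3], but tests of finite samples do not bound the success of an arbitrary predictor.

Building on the deterministic randomness of González and co-workers [4], Wang, Pei, Xia and Cheung [5] proposed the generator
$$x_{n+1}=\{ax_n\},\qquad y_n=\{bx_n\},\qquad s_n=\lfloor qy_n\rfloor. \tag{1}$$
Here $a=p/q>2$ is in lowest terms, $q\ge2$, and $\{\cdot\}$ is the fractional part. Their Theorem 2 asserts that for $b=q^N$ the symbol $s_M$ is equiprobable whatever $s_0,\dots,s_{M-1}$ are. The argument given there ends at the index $N$. We show that the assertion is false for $M=N+1$, and we know of no earlier proof of unpredictability beyond this horizon.

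In this paper the horizon is removed. For a uniform seed, let $G_M$ be the best probability of guessing $s_M$ from $s_0,\dots,s_{M-1}$. We prove
$$\lim_{b\to\infty}\ \sup_M G_M=\frac1q\quad\Longleftrightarrow\quad p>q^2 .$$
If $p>q^2$ and $q$ is a prime power, then $\sup_M G_M-1/q$ is at most a negative power of $\log b$. For $b=q^N$ this is a power saving in $N$. We also find the limiting min-entropy rate for every admissible $p/q$.

The proofs separate integer and fractional parts, as in work on Mahler's $3/2$ problem [6,7]. This turns the question into one about sums of carries modulo $q^n$. The idea that arithmetic separation forces such sums to spread out is due to Hochman [8] for entropy and to Shmerkin [9] for $L^r$ norms. Entropy growth under convolution was studied digit by digit in Ref. [10], and quantitatively for algebraic parameters in Ref. [11]. The dimension of every self-similar measure on the line has recently been determined [12]. Those results concern real measures. Our sums are $q$-adic, their digits are dependent, and their laws change with $b$ and with the output, so we prove the required uniform estimates directly.

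Section II introduces the carries and finds the exact horizon. Section III proves two estimates for the carries. Section IV applies them to the output, and Section V concludes.

## II. THE GENERATOR AND ITS CARRY SYSTEM

Throughout, $a=p/q>2$, $\lambda=1/a$, and $b\ge2$ is real. Logarithms are natural. The letter $C$ denotes positive constants that never depend on $b$ and, unless stated otherwise, depend only on $p,q$. We write $s_{i..j}$ for $(s_i,\dots,s_j)$. Standard facts about entropy $H$ and mutual information $I$ are used as in Ref. [13].

The map $x\mapsto\{ax\}$ preserves a probability measure $\mu$ with a nonincreasing density $\varphi$ satisfying $1-\lambda\le\varphi\le(1-\lambda)^{-1}$ [14,15].

**Theorem 1:** Let $b=q^N$ with $N\ge1$, and let $x_0$ be uniform. Then $s_0,\dots,s_N$ are independent and uniform, but
$$\Pr(s_{N+1}=0)=\frac1q+\frac{1-\{p^{N+1}/q\}}{p^{N+1}}>\frac1q .$$

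**Proof:** For $n\le N$ we have $y_n=\{p^nu_n\}$, where $u_n=\{q^{N-n}x_0\}$, and $u_n$ determines $y_{0..n}$. If $n<N$, then given $u_n$ the point $u_{n+1}$ is uniform on a coset of $q^{-1}\mathbb Z$ modulo 1. So is $y_{n+1}$. This proves the first claim.

Put $t_0=1$ and $t_{j+1}=\{at_j\}$. For $j\ge1$ we have $t_j=r_j/q^j$ with $r_j\equiv p^j\pmod q$. The Frobenius–Perron operator sends $1_{[0,t_j)}$ to $\lambda(\lfloor at_j\rfloor+1_{[0,t_{j+1})})$. Hence the density of $x_{N+1}$ is a combination of the $1_{[0,t_j)}$, $j\le N+1$, whose last coefficient is $\lambda^{N+1}$.

The function $1_{s=0}-1/q$ has period $q^{-N}$ and mean zero. Its integral over $[0,t_j)$ therefore vanishes for $j\le N$. For $j=N+1$ the integral is $q^{-N-1}(1-\{r_{N+1}/q\})$. ∎

For example, $a=5/2$ and $b=2$ give $\Pr(s_2=0)=13/25$.

To study later times, put
$$\zeta_n=\lfloor ax_n\rfloor,\qquad z_n=\lfloor qbx_n\rfloor,\qquad w_n=\{qbx_n\},\qquad \gamma_n=as_n-qb\zeta_n .$$
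Since $s_n=z_n\bmod q$, the number $a(z_n-s_n)$ is an integer. It follows that
$$w_{n+1}=\{aw_n+\gamma_n\},\qquad c_n:=\lfloor aw_n+\gamma_n\rfloor,\tag{2}$$
and that $z_{n+1}=a(z_n-s_n)+c_n$. We call $c_n$ the carries. With $V_k=\sum_{n<k}c_n\lambda^n$, iteration gives
$$z_0=\sum_{n<k}\lambda^ns_n-\lambda V_k+\lambda^kz_k\equiv\sum_{n\le k}\lambda^ns_n-\lambda V_k\pmod{q^{k+1}}.\tag{3}$$
Congruences modulo powers of an integer $d$ are taken among the rationals with denominator prime to $d$.

Now consider Eq. (2) for an arbitrary real sequence $\gamma$, called the *drive*, and for $w_0\in[0,1)$. For a word $\mathbf c=c_{0..n-1}$ that occurs, let $J_{\mathbf c}$ be the interval of possible values of $w_n$. If $w_0$ is uniform, the word has probability $\lambda^n|J_{\mathbf c}|$, and given the word, $w_n$ is uniform on $J_{\mathbf c}$. The word is *full* if $J_{\mathbf c}=[0,1)$. The drive $\gamma=0$ produces the words of branch digits $\zeta$.

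**Lemma 1:** Let $\kappa=\lceil\log_2p\rceil$. For every drive and every $n\ge1$:

1. At most $Ca^n$ words of length $n$ occur, and at least $a^n/C$ of them are full.
2. The value $V_n$ confines $w_0$ to an interval of length $\lambda^n$. Distinct full words have distinct values.
3. Distinct values of $V_n$ are incongruent modulo $d^{\kappa n}$, for every divisor $d\ge2$ of $q$.

**Proof:** We have $\sum_{\mathbf c}|J_{\mathbf c}|=a^n$, and a word has at most $a|J_{\mathbf c}|+2$ one-letter extensions. The number $m_n$ of words thus satisfies $m_{n+1}\le a^{n+1}+2m_n$. So $m_n\le C_0a^n$ with $C_0=a/(a-2)$. It follows that at least $a^n/2$ words have $|J_{\mathbf c}|\ge1/(2C_0)$.

A word with no full extension has at most two extensions, and one of them has an interval at least $a/2$ times as long. A full word has a full extension, because $a>2$. So each of those $a^n/2$ words has a full continuation a fixed number of letters longer. This proves part 1.

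Part 2 follows from
$$w_0=\lambda^nw_n+\lambda V_n-\lambda\sum_{i<n}\gamma_i\lambda^i .$$
The same identity shows that two values differ by less than $2a$. Hence $p^{n-1}$ times their difference is an integer of modulus less than $p^n\le d^{\kappa n}$, which proves part 3. ∎

## III. STATISTICAL CHARACTERISTICS OF THE CARRY SEQUENCE

By Eq. (3), an observed output fixes $V_k$ modulo $q^k$ once $z_0$ and the branch digits are known. We first show that no residue class is exceptionally heavy. The outline of the proof follows Shmerkin [9]. His inverse theorem is replaced here by an elementary argument with trees.

**Lemma 2:** Uniformly in the drive, each class modulo $q^n$ contains at most $\max\{1,a/q\}^n e^{o(n)}$ values of $V_n$.

**Proof:** Fix $r\ge2$ and a divisor $d$ of $q$ that is prime to $q/d$. Then $\lambda$ is $d$ times a unit modulo every power of $d$. Let $f_n$ be the function on $\mathbb Z/d^n$ that counts the values of $V_n$ in each class. Put $W_d(n)=\sup_\gamma\|f_n\|_r^r$, with norms taken for counting measure. Write $\nu_A$ for the uniform probability on a set $A$.

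Every value of $V_{n+n'}$ has the form $v+\lambda^nv'$. Here $v$ is a value of $V_n$, and $v'$ is a value of $V_{n'}$ for the shifted drive, with counting function $f'_{n'}$. Therefore
$$\|f_{n+n'}\|_r^r\le\sum_{t=0}^{d^n-1}f_n(t)^r\,\|\nu_t*f'_{n'}\|_r^r,\tag{4}$$
where $\nu_t$ is the law of $\lambda^{-n}(v-t)\bmod d^{n'}$ for $v$ uniform among the values in class $t$. In particular $W_d$ is submultiplicative, so
$$\tau_d:=\lim n^{-1}\log W_d(n)=\inf n^{-1}\log W_d(n).$$
We claim that
$$\tau_d\le\tau_d^*:=\max\{\log a,\ r\log a-(r-1)\log d\}.\tag{5}$$
The lemma follows by taking $d=q$, using $\max f_n\le W_q(n)^{1/r}$, and letting $r\to\infty$.

We use induction on the number of primes dividing $d$. The case $d=1$ is Lemma 1. Suppose that $d>1$ and $\theta:=\tau_d-\tau_d^*>0$, and write $\tau=\tau_d$. Choose $\sigma>0$ with $\log a+(r-1)\sigma\kappa<\tau$. Constants in the rest of this proof may depend on $r$ and $\theta$.

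*Step 1: large sets contain trees.* Let $S\subset\{0,\dots,n-1\}$. Call a nonempty set $B\subset\mathbb Z/d^n$ an *$S$-tree* if every class modulo $d^i$ meeting $B$ contains exactly two classes modulo $d^{i+1}$ meeting $B$ when $i\in S$, and exactly one when $i\notin S$. Translations and multiplication by units preserve this property.

Every set $A\subset\mathbb Z/d^n$ satisfies
$$|A|\le\sum_{S:\ A\text{ contains an }S\text{-tree}}(d-1)^{|S|}.$$
This is a form of the order-shattering argument [16]. To prove it by induction on $n$, split $A$ into its $d$ classes modulo $d$. A level set $S\subset\{1,\dots,n-1\}$ that occurs in $i\ge1$ classes contributes $i(d-1)^{|S|}$ to the inductive bound. It also occurs in $A$. If $i\ge2$, then $S\cup\{0\}$ occurs in $A$ too, and the two together contribute $d(d-1)^{|S|}$.

Consequently there is $\beta>0$ such that, for large $n$, every set of size at least $e^{\sigma n/2}$ contains an $S$-tree with $|S|\ge\beta n$.

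*Step 2: convolution with many trees.* For an integer $j$ to be chosen, put
$$Y(n,S)=\sup\|\nu_{B_1}*\cdots*\nu_{B_{2j}}*f_n\|_r^r ,$$
the supremum being over all drives and all $S$-trees $B_i$. Clearly $Y(n,S)\le W_d(n)$.

Cut the levels into a lower block of length $n$ and an upper block of length $n'$. On each class $t$ modulo $d^n$, the convolution is bounded by a nonnegative combination of translates of convolutions of the same kind for the upper block. The total weight is the value at $t$ of the convolution for the lower block. By Minkowski's inequality, $Y$ is submultiplicative over blocks.

Consider a block of length $L$ with $0\in S$. Each $B_i$ is divided equally between two classes modulo $d$, with difference $u_i\not\equiv0$. Some maximal prime-power factor $d_1$ of $d$ fails to divide at least $2j/d$ of the $u_i$. Let $\Gamma\subset\mathbb Z/d^L$ be the subgroup generated by $d_1(d/d_1)^L$. It has order $d_1^{L-1}$.

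For the indices $i$ just selected, every element congruent to $u_i$ modulo $d$ generates a group containing $\Gamma$. Pairing the two halves of $B_i$ gives $|\hat\nu_{B_i}(\chi)|\le\cos(\pi/d^L)$ for each character $\chi$ that is nontrivial on $\Gamma$. Thus $\rho=\nu_{B_1}*\cdots*\nu_{B_{2j}}$ satisfies
$$\|\rho-\rho*\nu_\Gamma\|_1\le d^L\cos(\pi/d^L)^{2j/d}.$$
The cosets of $\Gamma$ refine the classes modulo $(d/d_1)^L$. The induction hypothesis therefore gives
$$\|\nu_\Gamma*f_L\|_r^r\le d_1^{-(L-1)(r-1)}W_{d/d_1}(L)\le e^{\tau_d^*L+o(L)}.$$
Choosing first $L$ and then $j$ large, we obtain
$$W_d(L)\le e^{(\tau+\beta\theta/4)L},\qquad Y(L,S)\le e^{(\tau-\theta/2)L}\quad\text{if }0\in S .$$

If $|S|\ge\beta n$, some residue class modulo $L$ contains at least $\beta n/L$ elements of $S$. Cut the levels at that class. At least $\beta n/L-1$ complete blocks then begin with an element of $S$, and so
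$$Y(n,S)\le Ce^{(\tau-\beta\theta/4)n}.\tag{6}$$

*Step 3: convolution with one large set.* Let $B$ be an $S$-tree, and put $\nu=\nu_B$ and $\rho=(\nu_B*\nu_{-B})^{*j}$. For $f\ge0$ with $\|f\|_r=1$, set $g=f^{r/2}$. Then
$$\|\nu*f\|_r^{rj}\le\|\nu*g\|_2^{2j}\le\langle\rho*g,g\rangle\le\langle\rho*f,f^{r-1}\rangle\le\|\rho*f\|_r .$$
The first inequality is Jensen's, and the second is Jensen's applied to the Fourier transform. The third uses the symmetry of $\rho$ and
$$2g(x)g(y)\le f(x)f(y)^{r-1}+f(x)^{r-1}f(y).$$
The last is Hölder's. Combining this with Eq. (6) and $\|f_n\|_r^r\le e^{\tau n+o(n)}$ gives
$$\|\nu_B*f_n\|_r^r\le e^{(\tau-\beta\theta/(4rj))n+o(n)}\qquad\text{if }|S|\ge\beta n.$$

By Step 1, a set $A$ with $|A|\ge e^{\sigma n}$ is a disjoint union of such trees and a remainder of relative size at most $e^{-\sigma n/2}$. By the triangle inequality, there is $\varepsilon>0$ such that for all large $n$ and all such $A$,
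$$\|\nu_A*f_n\|_r^r\le e^{(\tau-\varepsilon)n}.\tag{7}$$

*Step 4: contradiction.* Take $n'=\kappa n$ in Eq. (4). By Lemma 1(3), $\nu_t$ is uniform on $f_n(t)$ distinct points. By Eq. (7), the classes with $f_n(t)\ge e^{\sigma n'}$ contribute at most $W_d(n)e^{(\tau-\varepsilon)n'}$. The other classes contribute at most $Ca^ne^{(r-1)\sigma n'}W_d(n')$.

Both bounds are exponentially smaller than $e^{\tau(n+n')}$. This contradicts $W_d(n+n')\ge e^{\tau(n+n')}$ and proves Eq. (5). ∎

Lemma 2 gives no useful rate. To obtain one we average over the drive in the following *independent model*. The digits $\zeta_n$ have their law under $\mu$, the symbols $s_n$ are independent and uniform, and $w_0$ is uniform. These three objects are independent of each other. We define $\gamma_n=as_n-qb\zeta_n$ and run Eq. (2).

Write $\omega_n=(s_n,\zeta_n)$. Let $V=\sum_{n\ge0} c_n\lambda^n$, a $q$-adic integer, and let $[V]_n$ be its class modulo $q^n$. Put
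$$\Delta_n=H([V]_n\mid\omega_{\ge0}).$$

**Lemma 3:** If $a>q$, then $\Delta_n\ge n\log q-o(n)$ uniformly in $b$. If in addition $q$ is a prime power, there is $\eta=\eta(p,q)>0$ such that
$$\Delta_n\ge n\log q-Cn^{1-\eta}.$$

**Proof:** Given $\omega_{\ge0}$, each value of $V_n$ has probability at most $\lambda^n$, by Lemma 1(2). The first claim therefore follows from Lemma 2. Now let $q$ be a prime power.

*Step 1: entropy gain under convolution.* For probabilities $\nu,\psi$ on $\mathbb Z/q^n$, define two quantities.

- $\mathrm{sp}_j(\nu)$ is the probability that two samples differ modulo $q^{j+1}$, when a class modulo $q^j$ is drawn from $\nu$ and the samples are drawn independently from $\nu$ conditioned on that class.
- $K_j(\psi)=\log q-H([X]_{j+1}\mid[X]_j)$, where $X$ has law $\psi$.

We claim that
$$H(\nu*\psi)-H(\psi)\ge C^{-1}\sum_{j=0}^{n-2}\mathrm{sp}_j(\nu)K_{j+1}(\psi).\tag{8}$$

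First take $n=2$, and write $\psi^u$ for the translate of $\psi$ by $u$. Relative entropy dominates squared Hellinger distance, so the left side is
$$\sum_u\nu(u)\,\mathrm{KL}(\psi^u\,\|\,\nu*\psi)\ge\frac14\sum_{u,u'}\nu(u)\nu(u')\big\|\sqrt{\psi^u}-\sqrt{\psi^{u'}}\big\|_2^2 .$$
Suppose $u\not\equiv u'\pmod q$. Since $q$ is a prime power, every $v\in q\mathbb Z/q^2\mathbb Z$ is a multiple of $u-u'$. Hence
$$\|\sqrt\psi-\sqrt{\psi^v}\|_2\le q^2\|\sqrt{\psi^u}-\sqrt{\psi^{u'}}\|_2 .$$
Let $\bar\psi$ be the average of these $q$ translates $\psi^v$. Using $\psi^v\le q\bar\psi$, we get
$$K_1(\psi)=\mathrm{KL}(\psi\|\bar\psi)\le\sum(\psi-\bar\psi)^2/\bar\psi\le4q\max_v\|\sqrt\psi-\sqrt{\psi^v}\|_2^2 .$$
This proves Eq. (8) for $n=2$.

For general $n$, apply the chain rule over windows of two digits, with single digits at the ends if necessary. In each window, condition on the lower digits of both independent summands and apply the case $n=2$. Averaging over the two possible alignments of the windows gives Eq. (8).

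*Step 2: monotonicity.* The variable $w_1=\{a(w_0+s_0)-qb\zeta_0\}$ is uniform and independent of $\omega_{\ge1}$, because $a(w_0+s_0)$ is uniform on $[0,p)$ and independent of $\zeta$ and $s_{\ge1}$. The model is therefore stationary, and we extend it to negative times.

Let $\mathcal P$ consist of all the $\omega_n$ and all past carries $c_{<0}$. Put
$$\delta_j=\log q-H([V]_{j+1}\mid[V]_j,\mathcal P),\qquad D_n=\sum_{j<n}\delta_j .$$
Define $\tilde\delta_j\le\delta_j$ in the same way, with $\omega_{\ge0}$ in place of $\mathcal P$. Conditioning also on $c_0$ and shifting time shows that $\delta_{j+1}\le\delta_j$.

Given $\omega_{\ge-n}$ and $\mathbf c=c_{-n..-1}$, the point $w_0$ is uniform on $J_{\mathbf c}$. Lemma 1(1) thus gives
$$\sum_j(\delta_j-\tilde\delta_j)\le I(w_0;\mathcal P\mid\omega_{\ge0})=\sup_n\mathbb E\sum_{\mathbf c}\lambda^n|J_{\mathbf c}|\log\frac1{|J_{\mathbf c}|}\le C.\tag{9}$$
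In particular,
$$n\log q-D_n\le\Delta_n\le n\log q-D_n+C .$$

*Step 3: a recursion.* Let $k$ be large and $n=\kappa k$. Write $V=V_k+\lambda^kV'$. Put $U=\lambda^{-k}(V_k-t)$, where $t$ is the least nonnegative representative of $[V]_k$. Let $F$ be the event that both $\zeta_{0..k-1}$ and $c_{0..k-1}$ are full. By Lemma 1(1) and the lower bound on $\varphi$, we have $\Pr(F)\ge1/C$.

Condition on $\omega_{\ge0}$, $[V]_k$ and $1_F$. On $F$, the point $w_k$ is uniform whatever the carry word is. Hence $[V']_n$ is independent of $U$ and has a law $\psi$ that depends only on $\omega_{\ge k}$. Let $\nu$ be the conditional law of $[U]_n$. Off $F$, condition further on $c_{0..k-1}$. We obtain
$$\Delta_{k+n}\ge\Delta_k+H([V']_n\mid\omega_{\ge0},c_{0..k-1})+\Lambda,$$
where
$$\Lambda=\mathbb E\big[1_F\,(H(\nu*\psi)-H(\psi))\big].$$
By stationarity, the middle term is at least $n\log q-D_n$. Therefore
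$$D_{k+n}-D_n+\Lambda\le D_k+C.\tag{10}$$

The variable $1_F\,\mathrm{sp}_j(\nu)$ depends only on $w_0$ and $\omega_{0..k-1}$. Let $e_j\in[0,1]$ be its mean. Given these data, with $\zeta_{0..k-1}$ full, the law of $\omega_{\ge k}$ is at least $(1-\lambda)^3$ times its stationary law, by the bounds on $\varphi$. Under the stationary law, $K_{j+1}(\psi)$ has mean $\tilde\delta_{j+1}$. Eqs. (8) and (9) now give
$$\Lambda\ge C^{-1}\sum_{j\le n-2}e_j\tilde\delta_{j+1}\ge C^{-1}\delta_n\sum_{j\le n-2}e_j-C .$$

Given $\omega_{\ge0}$ and $F$, Lemma 1 shows that $V_k$ is uniform on at least $a^k/C$ values, and that these are distinct modulo $q^{k+n-1}$. So the mean conditional entropy of $[U]_{n-1}$ on $F$ is at least $k\log(a/q)-C$.

A probability vector $(P_i)$ on $q$ points has entropy at most $C(1-\sum P_i^2)^{1/2}$. The chain rule and the Cauchy–Schwarz inequality therefore yield
$$k\log(a/q)-C\le C\Big(n\sum_{j\le n-2}e_j\Big)^{1/2}.$$
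As $a>q$ and $n=\kappa k$, it follows that $\sum e_j\ge k/C$ for large $k$.

Monotonicity gives $D_{k+n}-D_n\ge k\delta_{k+n}$ and $\delta_n\ge\delta_{k+n}$. Thus Eq. (10) implies, for a fixed constant $C_1$ and all large $k$,
$$(1+1/C_1)\,\delta_{(\kappa+1)k}\le(D_k+C_1)/k.\tag{11}$$

*Step 4: solving the recursion.* Choose $\eta\in(0,1)$ with $(2\kappa+2)^\eta<(1+1/C_1)(1-\eta)$. We prove $\delta_j\le C_2(j+1)^{-\eta}$ by induction on $j$. A large $C_2$ covers the initial cases.

For larger $j$, take $k=\lfloor j/(\kappa+1)\rfloor$, so that $j+1\le(2\kappa+2)k$. The induction hypothesis gives $D_k\le C_2k^{1-\eta}/(1-\eta)$. By Eq. (11),
$$\delta_j\le\frac{(C_2/(1-\eta)+C_1)(2\kappa+2)^\eta}{1+1/C_1}\,(j+1)^{-\eta}.$$
This closes the induction when $C_2$ is large. Hence $D_n\le Cn^{1-\eta}$. ∎

## IV. STATISTICAL CHARACTERISTICS OF THE SYMBOLIC SEQUENCE

We return to the generator of Eq. (1), with $x_0$ uniform. We first count its outputs.

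On each of the at most $Ca^M$ intervals where $\zeta_{0..M-1}$ is constant, $z_n$ is nondecreasing for $n<M$, and it increases by at most $qb\lambda^{M-n}+1$. Therefore
$$\#\{\text{output words of length }M\}\le Ca^M(M+qb+1).\tag{12}$$

**Theorem 2:** Let $G_M$ be the largest probability with which a function of $s_0,\dots,s_{M-1}$ can equal $s_M$.

**(a)** If $p>q^2$, then $\sup_MG_M\to1/q$ as $b\to\infty$. If $q$ is a prime power, then for all real $b\ge2$,
$$\sup_MG_M\le\frac1q+\frac{C}{(\log b)^{\eta/2}},$$
with $\eta>0$ as in Lemma 3. Both statements remain true if the predictor is also given $\zeta_0,\dots,\zeta_{M+k-1}$, where $k=\lfloor\log b/(3\log p)\rfloor$.

**(b)** If $p<q^2$, then $\limsup_{M}G_M\ge q/p>1/q$ for every $b$.

The extra digits in (a) locate $x_M$ to within $a^{-k}$. The case $p=q^2$ cannot occur, since $p$ and $q$ are coprime.

**Proof:** For (b), Jensen's inequality gives $H(s_M\mid s_{0..M-1})\ge-\log G_M$. By Eq. (12), the averages of the left side have upper limit at most $\log a$. Hence $\limsup G_M\ge1/a$.

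For (a), we may assume that $b$ is large. First give $x_0$ the law $\mu$ and extend the stationary orbit to negative times. Put
$$\alpha=H(s_0\mid s_{<0},\zeta_{<k}),\qquad\mathcal G=(z_0,s_{<0},\zeta_{<2k}).$$
For $0\le j\le k$, stationarity gives $H(s_j\mid s_{<j},\zeta_{<2k})\le\alpha$. Hence
$$(k+1)\alpha\ge H(s_{0..k}\mid\mathcal G).$$

Fix $w_0$ and $\zeta_{0..k-1}$. The carry $c_n$ then depends only on $s_{0..n}$. So Eq. (3) defines, digit by digit, a bijection between words $s_{0..k}$ and classes $[z_0]_{k+1}$. Thus $s_{0..k}$ is a function of $w_0$ and
$$\xi=([z_0]_{k+1},\zeta_{0..k-1}).$$
Since $\mathcal G$ determines $\xi$,
$$(k+1)\alpha\ge H(s_{0..k}\mid\xi)-I(w_0;\mathcal G).\tag{13}$$

*The main term.* Cut $[0,1)$ into consecutive intervals of length $q^k/b$. On a complete interval, $(w_0,[z_0]_{k+1})$ is uniform under Lebesgue measure. All but $O(a^k)$ of the intervals are complete and have $\zeta_{0..k-1}$ constant. Replacing the monotone density $\varphi$ by its averages on these intervals costs $O(q^k/b)$ in $L^1$.

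So, up to total variation $O(p^k/b)$, the variables $w_0$, $[z_0]_{k+1}$ and $\zeta_{0..k-1}$ are independent, and the first two are uniform. By the bijection, this product law is the independent model.

In that model, both $s_{0..k}$ and $[z_0]_{k+1}$ are uniform given $\zeta_{0..k-1}$. By Eq. (3) it follows that, in the model,
$$H(s_{0..k}\mid\xi)=H([z_0]_{k+1}\mid s_{0..k},\zeta_{0..k-1})=\Delta_k .$$
These variables take $e^{O(k)}$ values, and $b\ge p^{3k}$. Continuity of entropy therefore gives $H(s_{0..k}\mid\xi)\ge\Delta_k-C$ for the generator itself.

*The error term.* By the chain rule,
$$I(w_0;\mathcal G)\le I(w_0;z_0)+I(x_0;\zeta_{<0})+H(\zeta_{0..2k-1}\mid z_0)+H(s_{<0}\mid z_0,\zeta_{<0}).$$
Each of the four terms is at most $C$.

1. Given $z_0$, the density of $w_0$ is bounded, except possibly on the last cell. If that cell has relative length $\ell$, its additional contribution is $O(\ell\log(1/\ell))$.
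2. The second term is bounded by the computation in Eq. (9), with drive zero and the bounds on $\varphi$.
3. The cells of $z_0$ on which $\zeta_{0..2k-1}$ is not constant have total probability $O(a^{2k}/b)$. So the third term is $O(ka^{2k}/b)$.
4. Given $z_0$ and $\zeta_{<0}$, the number $qbx_{-j}$ is known to within $\lambda^j$. Thus $s_{-j}$ is determined unless $w_{-j}$ is within $\lambda^j$ of 0 or 1, an event of probability $O(\lambda^j)$. Fano's inequality bounds the fourth term by $C\sum_jj\lambda^j$.

Eq. (13) and Lemma 3 now give $\log q-\alpha\le\varepsilon_k$, where $\varepsilon_k\to0$ is independent of $b$. For prime powers we may take $\varepsilon_k=Ck^{-\eta}$. For every $M$, stationarity gives
$$H(s_M\mid s_{0..M-1},\zeta_{0..M+k-1})\ge\alpha .$$
By Pinsker's inequality, the conditional law of $s_M$ is at mean total variation distance at most $\sqrt{\varepsilon_k/2}$ from uniform.

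It remains to change the law of the seed. Lebesgue measure is $\varphi^{-1}d\mu$, and $\varphi^{-1}$ is monotone and at most 2. Replace $\varphi^{-1}$ by its conditional mean given $\zeta_{0..k-1}$. The $L^1$ error is $O(\lambda^k)$, and the new density is a function of the data on which we have conditioned. Hence every predictor succeeds with probability at most
$$\frac1q+2\sqrt{\varepsilon_k/2}+O(\lambda^k),$$
uniformly in $M$. ∎

The next theorem controls every individual output word, on both sides of the threshold.

**Theorem 3:** For every $\varepsilon>0$ there are $b_0$ and $C_\varepsilon$ such that, for all real $b\ge b_0$ and all $M$, every output word of length $M$ has probability at most
$$C_\varepsilon\,e^{\varepsilon M}\min\{q,p/q\}^{-M}.$$
Consequently, the lower and upper rates of both the min-entropy and the Shannon entropy of the output tend to $\log\min\{q,p/q\}$ as $b\to\infty$.

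**Proof:** Fix $k$. For large $b$, each cell of $z_0$ allows at most two words $\zeta_{0..k-1}$. Prescribe $z_0$, $s_{0..k}$ and one of these two words. The drive $\gamma_{0..k-1}$ is then fixed. By Eq. (3), $V_k$ lies in a fixed class modulo $q^k$, and its value determines $z_k$. By Lemma 2, the number of possible pairs $(\zeta_{0..k-1},z_k)$ is at most
$$Q=2\max\{1,a/q\}^ke^{o(k)}.$$

Apply this to $j=\lfloor(M-1)/k\rfloor$ successive blocks. For a prescribed output there are at most $(qb+1)Q^j$ possible pairs $(\zeta_{0..jk-1},z_{jk})$. Each pair confines $x_0$ to an interval of length $\lambda^{jk}/(qb)$. The output therefore has probability at most $2(Q\lambda^k)^j$.

Choosing $k$ with $Q\lambda^k\le e^{\varepsilon k}\min\{q,a\}^{-k}$ proves the bound. The matching upper bounds on entropy follow from Eq. (12) and the trivial bound of $q^M$ words. ∎

These results distinguish the slopes used in Ref. [5]. For $a=5/2$ and $b=2^N$, the next-bit advantage is $O(N^{-\eta/2})$ at all times. For $a=7/3$ and $a=11/5$, no gain is sufficient. There $\limsup G_M$ is at least $3/7$ and $5/11$ respectively, against the ideal values $1/3$ and $1/5$.

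## V. CONCLUSION

Exact equiprobability of the symbolic sequence lasts for $N+1$ symbols when $b=q^N$. Asymptotic unpredictability from the entire past holds at all times, for arbitrary real gains tending to infinity, precisely when $p>q^2$. It comes with a power saving in $\log b$ when $q$ is a prime power. In the limit, the output has as much min-entropy as the alphabet and the Lyapunov exponent permit.

The theorems concern exact arithmetic and a real seed. They make no claim about the computational security of a finite-precision implementation. We have not optimized $\eta$, and we obtain no explicit rate when $q$ has two distinct prime factors.
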